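# Optimal Bounds on Channel Strengths and Information Capacities from Conformal Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang, Miller and Miller showed that the coupling strengths between two three-dimensional domains separated by a sphere decay at least as fast as $e^{-c\sqrt q}$ in the channel number $q$. We treat any two disjoint domains in any isotropic dielectric environment. We bound the product of the first $q$ strengths in terms of the conformal capacity of the two domains, and prove that the constant is optimal for every Lipschitz geometry: an arbitrarily weak, lossless scatterer attains it. The largest possible growth of the information capacity is therefore exactly $(\mathrm{cap}/24\pi)(\ln \mathrm{SNR})^3$. For two balls in free space we find the exact decay exponent of the individual channels. For equal balls it is more than twice the exponent in the earlier bound.

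## I. Introduction

The singular values $s_q$ of the Green's operator between two volumes determine how many signals can pass between them [1]. In this article we show that their decay is limited by one geometric quantity, the conformal capacity of the source–receiver pair, and that weak scattering suffices to reach this limit.

The closest precursor is the work of Kuang, Miller and Miller [2]. For domains of radii $R_s,R_r$ separated by a gap $d$ in free space, they used a concentric core–shell enclosure to obtain
$$s_q^2\le C\,(1+d/R_{\min})^{-\sqrt{2q}},\qquad R_{\min}=\min(R_s,R_r).\tag{1}$$
They also asked how much an external scatterer could change this rate. Later work explains the onset of the decay by tunnelling [3], estimates the number of strong channels from shadow areas [4], and computes bounds for structured media by convex optimization [5,6]. To our knowledge, the optimal decay constant has not been identified.

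There are also mathematical precursors. Condenser capacities govern the widths of classes of holomorphic functions [7,8] and the low-rank approximation of analytic kernels in one variable [9]. Weyl laws for exponentially small singular values are known for the $\bar\partial$ operator [10]. These results rest on complex analysis. Our upper bound instead adapts the length–area method of conformal geometry [11]. Our lower bound is motivated by the principle that small perturbations restore Weyl laws for non-self-adjoint operators [12]. It uses the stable-polynomial method of Gurvits [13] and of Anari and Oveis Gharan [14].

We address three questions. What replaces Eq. (1) for general domains and media? Can that bound be attained? What is the true rate for two balls?

## II. Communication channels and conformal capacity

Fix $k>0$ and bounded nonempty open sets $V_s,V_r\subset\mathbb R^3$ with disjoint closures. A source $p$ radiates the outgoing field $E=G_\varepsilon p$, where
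$$k^{-2}\nabla\times\nabla\times E-\varepsilon E=p.$$
In free space the kernel is $G=(k^2+\nabla\nabla)g$, with $g=e^{ik|x|}/4\pi|x|$. We call a scalar permittivity $\varepsilon$ *admissible* if it is bounded and measurable, $\operatorname{Re}\varepsilon\ge c>0$, and $G_\varepsilon$ exists and is bounded from $L^2(V_s)$ to $L^2_{\rm loc}$.

Let $s_1\ge s_2\ge\cdots$ be the singular values of $T=1_{V_r}G_\varepsilon1_{V_s}$. Put
$$\sigma_q=-\ln s_q,\qquad F(L)=\sum_q(L-\sigma_q)_+=\max_{q\ge0}\Big(qL-\sum_{j\le q}\sigma_j\Big).$$
The *conformal capacity* of the pair and the associated rate are
$$\mathrm{cap}=\mathrm{cap}(V_s,V_r)=\inf_u\int|\nabla u|^3dx,\qquad \gamma=\sqrt{2\pi/\mathrm{cap}}.\tag{2}$$
The infimum is over real $u\in C_c^\infty(\mathbb R^3)$ equal to $0$ near $\overline{V_s}$ and to $1$ near $\overline{V_r}$. The capacity is positive and Möbius invariant, and equals $4\pi/\mu^2$ for concentric spheres with radius ratio $e^\mu$ [11].

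**Theorem 1 (universal bound).** *For all such domains and every admissible medium,*
$$\liminf_{q\to\infty}q^{-3/2}\sum_{j\le q}\sigma_j\ge\frac23\gamma,\qquad\text{equivalently}\qquad\limsup_{L\to\infty}\frac{F(L)}{L^3}\le\frac{\mathrm{cap}}{6\pi}.\tag{3}$$

Thus, in geometric mean, the $s_j$ decay at least as fast as $e^{-\gamma\sqrt j}$. The two forms of Eq. (3) are Legendre transforms of each other.

**Theorem 2 (optimality in every geometry).** *Let $V_s,V_r$ have Lipschitz boundaries, and let $\eta_0>0$ be sufficiently small. Among the real Schwartz functions $v$ with $\sup(1+|x|^2)|v|<\eta_0$, there is a dense $G_\delta$ set for which $\varepsilon=1+v$ gives equality in Eq. (3).*

**Theorem 3 (two balls).** *In free space, for balls of radii $R_s,R_r$ separated by a gap $d$,*
$$s_q^2=e^{-(\mu+o(1))\sqrt{2q}},\qquad\cosh\mu=1+\frac d{R_s}+\frac d{R_r}+\frac{d^2}{2R_sR_r}.\tag{4}$$

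We prove Theorems 1 and 3 in Sec. III, and Theorem 2 in the Supplementary Material.

## III. Channel-strength bounds

### A. Bounds for arbitrary domains

Fix $u$ as in Eq. (2). For $0\le t<1$ let $U_t=\{u>t\}$. This set is bounded, contains $V_r$, and stays away from $V_s$. For regular values $t$, write $\Sigma_t=\partial U_t$, $\varrho=|\nabla u|$ and $m(t)=\int_{\Sigma_t}\varrho^2$.

**Lemma 1.** *Let $t$ be a regular value, and let $W\subset H^1(U_t;\mathbb C^3)$ be a $q$-dimensional space on which*
$$\|\Delta E\|_{H^{-1}}+\|\nabla\cdot E\|_{L^2}\le C_0\|E\|_{L^2}.\tag{5}$$
*The trace on $W$ of the form $\int_{\Sigma_t}|E|^2/\varrho$, relative to $\int_{U_t}|E|^2$, is at least*
$$\big(\tfrac43-o(1)\big)\,q^{3/2}\sqrt{2\pi/m(t)}.$$
*For fixed $C_0$, the error is uniform in $W$ and locally uniform in $t$.*

*Proof.* Let $\mathcal H$ denote harmonic extension from $\Sigma_t$. We use the standard facts that $\|\mathcal Hf\|\asymp\|f\|_{H^{-1/2}}$ and that $\mathcal H^*\mathcal H$ is pseudodifferential with principal symbol $1/2|\xi|$ [15]. Also $\nabla\cdot\mathcal Hf=\mathcal HDf$, where $D$ has principal symbol $(i\xi+|\xi|\hat n)^T$ and $\hat n$ is the outward normal.

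Write $E=\mathcal Hf+w$ with $w\in H_0^1$. Equation (5) gives
$$\|w\|_{H^1}+\|f\|_{H^{-1/2}}+\|Df\|_{H^{-1/2}}\le C\|E\|.$$
Let $\Pi$ be an operator of order zero whose principal symbol projects orthogonally onto the two-dimensional kernel of the symbol of $D$. Then $1-\Pi=Q_1D+Q_2$ with $Q_1,Q_2$ of order $-1$. Hence $\|(1-\Pi)f\|_{H^{1/2}}\le C\|E\|$.

By Rellich's theorem, $C_\delta$ linear conditions on $E$ ensure that $\|w\|+\|\mathcal H(1-\Pi)f\|\le\delta\|E\|$. Under these conditions, $(1-\delta)\|E\|\le\|\mathcal H\Pi f\|$.

The principal symbol of $\varrho^{1/2}\Pi^*\mathcal H^*\mathcal H\Pi\varrho^{1/2}$ has eigenvalues $\varrho/2|\xi|$, $\varrho/2|\xi|$ and $0$. By Weyl's law for operators of negative order [16], the number of its eigenvalues above $1/2\nu$ is asymptotic to
$$2(2\pi)^{-2}\operatorname{vol}\{|\xi|<\nu\varrho\}=\nu^2m(t)/2\pi.$$
By min–max, and since $\delta$ is arbitrary, the $j$th smallest relative eigenvalue of the boundary form is at least $(2-o(1))\sqrt{2\pi j/m(t)}$. Now sum over $j$. The surfaces and operators vary smoothly with $t$, which gives local uniformity. ∎

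*Proof of Theorem 1 for Lipschitz $\varepsilon$.* We may assume $s_q>0$. Let $W$ be the span of the fields radiated by the first $q$ normalized singular sources. Let $\Gamma(t)$ be their Gram matrix in $L^2(U_t)$. The function $\Lambda(t)=-\ln\det\Gamma(t)$ is nondecreasing, and
$$2\sum_{j\le q}\sigma_j\ge\Lambda(1^-),\qquad\Lambda(0)\ge-Cq.\tag{6}$$

Away from the sources, $\nabla\cdot E=-E\cdot\nabla\varepsilon/\varepsilon$ and $\Delta E=\nabla(\nabla\cdot E)-k^2\varepsilon E$. Thus $E\in H^1_{\rm loc}$ and Eq. (5) holds. By Sard's theorem and the coarea formula, $\Lambda'(t)$ is the trace in Lemma 1 for almost every $t$. Fatou's lemma and Jensen's inequality give
$$\liminf q^{-3/2}\sum_{j\le q}\sigma_j\ge\frac23\int_0^1\sqrt{\frac{2\pi}{m(t)}}\,dt\ge\frac23\sqrt{\frac{2\pi}{\int|\nabla u|^3}}.\tag{7}$$
Optimizing over $u$ proves Eq. (3). ∎

This argument also applies along any sequence of media. Equation (3) is therefore *uniform* over media with common bounds on $c^{-1}$, on the local Lipschitz norm of $\varepsilon$, and on $G_\varepsilon$.

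### B. Bounds in discontinuous media

For measurable $\varepsilon$ we compare with a smooth medium in thin layers. We need two facts about source-free fields in a doubled cube $2Q$. For every $\delta>0$:

- **(a)** There is $\delta_1>0$ such that $\|\zeta E\|_{L^2(Q)}\le\delta\|E\|_{L^2(2Q)}$ whenever $|\zeta|\le2\|\varepsilon\|_\infty$ and the mean of $|\zeta|$ on $Q$ is at most $\delta_1$.
- **(b)** $\|E\|_{L^2(Q)}\le\delta\|E\|_{L^2(2Q)}$ on a subspace of codimension $C_\delta$ (compare [17]).

To prove these, rescale $Q$ to unit size. Interior regularity bounds $\nabla\times E$ in $L^2(\frac32Q)$. There we can write $E=A+\nabla\psi$, with $A,\psi$ linear in $E$ and bounded in $H^1$, and with $\nabla\cdot\varepsilon\nabla\psi=-\nabla\cdot\varepsilon A$. Meyers' estimate [18] then bounds $E$ in $L^{2+\alpha}(Q)$ for some $\alpha>0$, and Hölder's inequality gives (a). Caccioppoli's inequality bounds $\|E\|_{L^2(Q)}$ by the $L^2$ norms of $A$ and $\psi$, and Rellich's theorem gives (b).

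Fix a small $\eta>0$ and put $\theta=\eta/\sqrt q$. We claim that, for almost every $t$,
$$\liminf_{q\to\infty}\frac{\Lambda(t+\theta)-\Lambda(t)}{\theta q^{3/2}}\ge\min\Big\{\eta^{-1/3},\ \tfrac43(1-C\eta^{1/3})\sqrt{2\pi/m(t)}-C\eta\Big\}.\tag{8}$$
Integrating in $t$, using Eq. (6), and letting $\eta\to0$ then gives Eq. (7).

For almost every $t$ and every $\delta_2>0$, some mollification $\varepsilon_0$ of $\varepsilon$ satisfies
$$\int_{|u-t|<r}|\varepsilon-\varepsilon_0|\le\delta_2r\quad\text{for all small }r.$$
This follows from the coarea formula and Lebesgue differentiation, applied to a sequence of mollifications with summable $L^1$ errors.

Cover $U'=U_{t+\eta\theta}$ by Whitney cubes of $U_t$. Their sides are at least a constant times $\eta\theta$, and there are $O(\ell^{-2})$ of each dyadic side $\ell$. Hence $O(q/K^2)$ cubes have side larger than $K/\sqrt q$. Among the others, the mean of $|\varepsilon-\varepsilon_0|$ exceeds $\delta_1$ on at most $C\delta_2Kq/(\delta_1\eta^6)$ cubes.

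Apply (b) on these two groups and (a) on the rest, with $\delta=\eta^2$. Choosing $K$ large and then $\delta_2$ small, we obtain
$$\|(\varepsilon-\varepsilon_0)E\|_{L^2(U')}\le C\eta^2\|E\|_{L^2(U_t)}$$
on a subspace of $W$ of codimension at most $\eta q$. On this subspace, solve $\nabla\cdot\varepsilon_0\nabla\psi=\nabla\cdot(\varepsilon-\varepsilon_0)E$ in $H_0^1(U')$ and put $E_0=E+\nabla\psi$. Then
$$\|E_0-E\|_{L^2(U')}\le C\eta^2\|E\|_{L^2(U_t)},\qquad\nabla\cdot\varepsilon_0E_0=0,\qquad\nabla\times\nabla\times E_0=k^2\varepsilon E.$$

The increment $\Lambda(t+\theta)-\Lambda(t)$ is at least the trace of $\int_{U_t\setminus U_{t+\theta}}|E|^2$ relative to $\int_{U_t}|E|^2$. If more than $\eta^{1/3}q$ of these relative eigenvalues exceed $\eta^{1/3}$, we get the first bound in Eq. (8).

Otherwise, discard their eigenvectors. On the remaining subspace, the $L^2(U_s)$ norms of $E$ and $E_0$ equal $(1+O(\eta^{1/3}))\|E\|_{L^2(U_t)}$ for $t+\eta\theta<s<t+\theta$. The fields $E_0$ therefore satisfy Eq. (5) on each such $U_s$. Apply Lemma 1 and integrate over $s$. Replacing $E_0$ by $E$ changes the resulting trace by $O(\eta^2q)$. This proves Eq. (8) and completes the proof of Theorem 1. ∎

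### C. Exact channel strengths between two balls

Let $x_s,x_r$ be the two points that are mutually inverse in both spheres. Now put $u=\ln(|x-x_s|/|x-x_r|)$. The balls are $\{u<t_s\}$ and $\{u>t_r\}$, where $t_r-t_s=\mu$ is given by Eq. (4). Möbius invariance gives $\gamma=\mu/\sqrt2$.

It suffices to prove
$$\limsup\sigma_q/\sqrt q\le\gamma.\tag{9}$$
Indeed, Eqs. (3) and (9) give, for $0<\vartheta<1$,
$$\sum_{\vartheta q<j\le q}\sigma_j\ge\big(\tfrac23\gamma(1-\vartheta^{3/2})-o(1)\big)q^{3/2}.$$
Since $\sigma_j$ is nondecreasing, letting $\vartheta\to1$ yields $\liminf\sigma_q/\sqrt q\ge\gamma$.

We use Hörmander's Carleman estimate [19]. Suppose that, on a compact set, $\nabla\varphi\ne0$ and
$$\varphi''(\xi,\xi)+\varphi''(\nabla\varphi,\nabla\varphi)>0\quad\text{whenever }\xi\perp\nabla\varphi,\ |\xi|=|\nabla\varphi|.$$
Then $\tau^{3/2}\|e^{\tau\varphi}w\|\le C\|e^{\tau\varphi}(\Delta+k^2)w\|$ for large $\tau$ and smooth $w$ supported there. For $\varphi=u$ the displayed expression vanishes [20]. It is therefore positive for $\varphi=u+\eta u^2$ wherever $\eta>0$ and $1+2\eta u>0$.

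Fix $\delta>0$. Let $W_N$ be the span of the outgoing vector spherical waves about $x_s$ with degrees between $\delta N$ and $N$. Its dimension is $2(1-\delta^2)N^2+O(N)$.

For $E\in W_N$, let $\mathcal N$ be its $L^2$ norm on $\{t_s-\delta<u<t_s\}$. Cutting $E$ off inside this shell produces a source $p$ in $V_s$, linear in $E$, with $\|p\|\le C\mathcal N$ and $Gp=E$ outside $V_s$.

Let $I(r)$ be the angular $L^2$ norm of $E$ on $|x-x_s|=r$, and fix a sphere of radius $r_*$ enclosing $\overline{V_s}$. Then $I(r_*)\le C\mathcal N$. Orthogonality and the large-order asymptotics of Hankel functions give, locally uniformly in $r>0$ for large $N$,
$$I(r)\le C(r_*/r)^{N+2}\mathcal N\quad(r\le r_*),\qquad I(r)\le C(r_*/r)^{\delta N}\mathcal N\quad(r\ge r_*).$$

Take a cutoff $\chi$ equal to one on $\{t_0\le u\le t_r+\delta,\ |x-x_s|\le R\}$ and supported in $\{t_0-1<u<t_r+2\delta,\ |x-x_s|<R+1\}$. Choose $\eta$ so small that $\varphi\le u+\delta$ and $1+2\eta u>0$ on the support. The Carleman estimate for $\chi E$, with interior gradient estimates, gives
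$$e^{\tau(t_s-\delta)}\mathcal N\le Ce^{\tau(t_0+\delta)}(C_1e^{-t_0})^N\mathcal N+Ce^{\tau(t_r+3\delta)}\Big[(2r_*/R)^{\delta N}\mathcal N+\|E\|_{L^2(V_r)}\Big].$$
Here $C$ is independent of $N$, and $C_1$ is independent of $t_0$ and $R$.

Put $\tau=(1+\delta)N$. For $t_0$ sufficiently negative and $R$ sufficiently large, the two terms containing $\mathcal N$ on the right can be absorbed on the left. Therefore
$$\|Tp\|\ge c\,e^{-(1+\delta)(\mu+4\delta)N}\|p\|$$
on a space of dimension $\dim W_N$. Letting $\delta\to0$ proves Eq. (9) and Theorem 3. ∎

### D. Decay rates and the number of non-trivial channels

Singular values cannot increase when a domain shrinks. Equation (4) therefore bounds the channels between any domains contained in the two balls, with the best possible exponent. It implies
$$e^\mu>(1+d/R_s)(1+d/R_r),$$
so it always improves on the exponent in Eq. (1). For small gaps, $\mu$ is of order $\sqrt d$, whereas the exponent in Eq. (1) is of order $d$.

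Theorem 1 gives $\sigma_q\ge(\frac23\gamma-o(1))\sqrt q$ for all domains, including linked or interlocking ones. Thus at most $(\frac{9}{8\pi}\mathrm{cap}+o(1))L^2$ channels have $s_q\ge e^{-L}$. Every domain also contains a ball, so in free space $\sigma_q\asymp\sqrt q$ for every pair of domains. Exponential decay in $q$ never occurs.

Weak scattering can change the constant by an arbitrarily large factor. Let $V_s$ be a cylinder of length $2$ and small radius $w$, centered at the origin. Let $V_r$ be a fixed ball in $|x|>10$.

- In free space, the $(n,m)$ term of the spherical-wave expansion of $g$ contributes rank at most $3$ to $T$. Its norm is $O(e^{-n}w^{|m|})$, because $|Y_n^m|\le\sqrt{2n+1}\,2^n\sin^{|m|}\theta$. Counting terms gives $\liminf\sigma_q/\sqrt q\ge c\sqrt{\ln(1/w)}$.
- In the media of Theorem 2, $\liminf\sigma_q/\sqrt q\le\gamma$. This stays bounded as $w\to0$, since a segment and a ball have positive conformal capacity [11].

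## IV. Bounds on information capacities

As in [2], the information capacity in nats is
$$\mathcal C=\max\Big\{\sum_q\ln(1+P_qs_q^2):\ P_q\ge0,\ \sum_qP_q=\mathrm{SNR}\Big\}.$$

**Corollary.** *For Lipschitz domains,*
$$\max_{\varepsilon\ \rm admissible}\ \limsup_{\mathrm{SNR}\to\infty}\frac{\mathcal C}{(\ln\mathrm{SNR})^3}=\frac{\mathrm{cap}}{24\pi}.$$
*For two balls in free space, $\mathcal C\sim(\ln\mathrm{SNR})^3/6\mu^2$.*

*Proof.* Put $\mathrm{SNR}=e^{2L}$. Since $\sigma_q\ge\gamma\sqrt q/2$ for large $q$, the bound $P_q\le\mathrm{SNR}$ gives $\mathcal C\le2F(L)+O(L^2)$. Sharing the power equally among the $O(L^2)$ channels with $\sigma_q\le L$ gives $\mathcal C\ge2F(L)-O(L^2\ln L)$. Now apply Theorems 1–3. ∎

## V. Extensions

Three questions remain open. First, for individual channels in a general geometry, we have located the infimum over media of $\liminf\sigma_q/\sqrt q$ only within $[\frac23\gamma,\gamma]$. The exact constants above concern products of strengths, information capacities, and individual channels between balls.

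Second, we have not found the exact free-space rate for general shapes. The thin cylinder shows that it need not be $\gamma$.

Third, all our results are asymptotic at fixed frequency. Bounds uniform in $k$ would connect them with the area laws for strong channels [3,4].

---

## Supplementary Material: attainment of the bound

We prove Theorem 2. Sections S1 and S2 show that the Green's matrix of a fine lattice of dipoles has large singular values under every exponential weighting. Section S3 converts this into one large multiple-scattering determinant. Section S4 realizes that determinant with a smooth isotropic medium, and Sec. S5 concludes.

Throughout, $L\to\infty$ and constants are independent of $L$. We write
$$f_n(X)=\sum_{j\le n}\ln_+s_j(X),\qquad X_\phi=e^\phi Xe^{-\phi},\qquad X^\Omega=1_\Omega X1_\Omega.$$
The relation $X\preceq Y$ means $s_j(X)\le L^C(s_j(Y)+1)$ for all $j$. It implies $f_n(X)\le f_n(Y)+Cn\ln L$. We use two further facts.

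- **Subadditivity.** $f_n(X+Y)\le f_n(X)+f_n(Y)+2n$. This follows by applying Rotfel'd's inequality $\det(1+|X+Y|)\le\det(1+|X|)\det(1+|Y|)$ [21] to $n\times n$ compressions.
- **Convexity.** $f_n(X_\phi)=\max_{0\le j\le n}\ln\|\wedge^jX_\phi\|$ is convex in $\phi$, by the three-lines theorem.

### S1. Singular values of the weighted scalar Green's function

**Lemma 2.** *Let $\Omega$ be a cube. Let $\varphi$ range over a set of real functions that is bounded in $C^\infty$, with supports in a fixed compact subset of $\Omega$. If $L^{11/4}\le n\le4L^{11/4}$, then, uniformly,*
$$f_n(g^\Omega_{L\varphi})=\frac{L^3}{12\pi}\int|\nabla\varphi|^3+o(L^3).$$

*Proof.* Put $h=1/L$. For $0\le\tau\le1$ define
$$X=X^{(\tau)}=h^{-2}g^\Omega_{\tau L\varphi},\qquad P=h^2(-\Delta-k^2)_{\tau L\varphi}=A+iB,$$
with $A,B$ symmetric. Their semiclassical principal symbols are $a=|\xi|^2-|\zeta|^2$ and $b=2\xi\cdot\zeta$, where $\zeta=\tau\nabla\varphi$. Inside $\Omega$ we have $PX=P^*X^*=1$. Fix $\chi\in C_c^\infty(\Omega)$ equal to one near the supports of all the $\varphi$.

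*Step 1: a determinant.* For fixed $0<\lambda<1$, let $\Phi(\tau)=\frac12\ln\det(1+\lambda^2X^*X)$. Since $\partial_\tau X=h^{-1}[\varphi,X]$,
$$\Phi'=h^{-1}\operatorname{tr}\varphi(\Pi_+-\Pi_-),$$
where $\Pi_+=1-(1+\lambda^2XX^*)^{-1}$ and $\Pi_-=1-(1+\lambda^2X^*X)^{-1}$.

On $\mathbb R^3$, let $R_+=(P^*P+\lambda^2)^{-1}$ and $R_-=(PP^*+\lambda^2)^{-1}$. These are semiclassical pseudodifferential operators of order $-4$ [22]. Inside $\Omega$ we have $(P^*P+\lambda^2)\Pi_+=\lambda^2$, so
$$\varphi\Pi_+=\lambda^2\varphi R_+\chi+\varphi R_+[P^*P,\chi]\Pi_+.$$
The last term is $O(h^\infty)$ in trace norm, because $\varphi$ and the commutator have disjoint supports. The same argument applies to $\Pi_-$.

Since $R_+-R_-=-2R_+\,i[A,B]\,R_-$, the trace formula gives
$$h^3\Phi'=-\frac2{(2\pi)^3}\iint\varphi\,\frac{\lambda^2\{a,b\}}{(a^2+b^2+\lambda^2)^2}\,d\xi\,dx+O_\lambda(h),$$
where $\{a,b\}=4\tau[\varphi''(\xi,\xi)+\varphi''(\zeta,\zeta)]$.

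As $\lambda\to0$, the factor $\lambda^2/(a^2+b^2+\lambda^2)^2$ tends to $\pi\delta(a)\delta(b)$. Integration over the circle $a=b=0$ gives
$$\int\delta(a)\delta(b)\{a,b\}\,d\xi=\pi\tau^2\,\nabla\cdot(|\nabla\varphi|\nabla\varphi).$$
Rescaling $\xi$ bounds the $\xi$ integral by $C\max(|\zeta|,\sqrt\lambda)$, so the convergence is uniform, also near $\zeta=0$. Integrating by parts in $x$, and then integrating in $\tau$, we find
$$h^3[\Phi(1)-\Phi(0)]=\frac1{12\pi}\int|\nabla\varphi|^3+o_{\lambda\to0}(1)+O_\lambda(h).\tag{S1}$$
Because $g^\Omega$ maps $L^2$ into $H^2$, we have $s_j(X^{(0)})\le C(jh^3)^{-2/3}$. Hence $h^3\Phi(0)=O(\lambda^{3/2})$.

*Step 2: the tail.* Take $\tau=1$ and $\omega=1/s_j(X)$. There is a $j$-dimensional space of functions $w=Xf$ with $\|f\|\le\omega\|w\|$. Caccioppoli's inequality bounds $h\nabla w$ on $\operatorname{supp}\chi$ by $C(1+\omega)^{1/2}\|w\|$. Thus $\|[P,\chi]w\|\le C(h+\omega)\|w\|$. Uniqueness of outgoing solutions gives
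$$(1-\chi)w=X^{(0)}\big((1-\chi)f-[P,\chi]w\big).\tag{S2}$$
Therefore $C(h+\omega)^{3/2}h^{-3}$ linear conditions ensure that $\|\chi w\|\ge\|w\|/2$. Under these conditions, the identity $P^*P=A^2+B^2+i[A,B]$ gives
$$\|A\chi w\|\le\nu\|\chi w\|,\qquad\nu=C(h^{1/2}+\omega).$$

Dirichlet–Neumann bracketing on cubes of side about $h^{1/2}$ shows that $A$ has at most $C(\nu+\nu^{3/2})h^{-3}$ Dirichlet eigenvalues in $[-\nu,\nu]$. So $jh^3\le C(h^{1/2}+\omega+\omega^{3/2})$. For $j\ge n$ this yields
$$s_j(X)\le C\max\{(jh^3)^{-1},(jh^3)^{-2/3}\}.$$
The terms with $j>n$ thus contribute $O(\lambda h^{-3})$ to $\Phi(1)$. The first $n$ terms contribute $f_n(g^\Omega_{L\varphi})+O_\lambda(n\ln L)$. Let $L\to\infty$ and then $\lambda\to0$ in Eq. (S1). ∎

### S2. A lattice of dipoles

Fix $0<\delta<\mathrm{cap}$. Choose compact sets $K_s\subset V_s$ and $K_r\subset V_r$ with $\mathrm{cap}(K_s,K_r)\ge\mathrm{cap}-\delta$. They are obtained by flowing the closures for a short time along a smooth vector field pointing into both Lipschitz domains.

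Choose $r_0$ so that their $5r_0$-neighborhoods lie in $V_s$ and $V_r$. Choose $R>10r_0$ so large that the shell $O=\{R-1<|x|<10R\}$ surrounds both domains and $\mathrm{cap}(O,V_r)\le\delta$. Write $\Omega_j=(-jR,jR)^3$.

Tile $\Omega_5$ by cells of side $\ell\asymp L^{-2}$, with $R/\ell$ an integer. Place five points in the same positions in each cell, at least $\ell/10$ from one another and from the cell boundary. Attach to them five fixed real unit vectors, any three of which are independent. We call the resulting pairs $(x_i,e_i)$ *ports*. Their number is $N\le L^C$.

Let $\beta$ be a fixed nonnegative radial bump rescaled to radius $\ell/100$. Normalize it so that convolution with $\beta$ reproduces Helmholtz solutions. Define
$$(\mathcal SE)_i=e_i\cdot(\beta*E)(x_i),\qquad M=\mathcal SG\mathcal S^T.$$
Then $\|M\|\le L^C$, and $M_{ij}=e_i\cdot G(x_i-x_j)e_j$ for $i\ne j$. Divide the ports into three classes:

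- $\mathcal A$: those within $4r_0$ of $K_s$, or with $|x_i|\ge R$;
- $\mathcal B$: those within $4r_0$ of $K_r$;
- $\mathcal Z$: all others.

Let $\Psi$ be the set of weights $\psi$ on the ports with values in $[0,L]$, equal to $0$ on $\mathcal A$ and to $L$ on $\mathcal B$.

**Lemma 3.** *For $n=\lceil L^{11/4}\rceil$,*
$$\min_{\psi\in\Psi}f_{3n}(M_\psi)\ge\frac{\mathrm{cap}-\delta}{6\pi}L^3-o(L^3).$$

*Proof. Step 1: smoothing the weight.* Fix a smooth probability density $\rho$ supported in $|x|<r_0$. For each of the five orientations $e$, regard $\psi$ as a step function $\psi_e$ on the cells, and put $\phi_e=\psi_e*\rho$.

At the cell centers, $(\phi_e)$ is a convex combination of lattice translates of $(\psi_e)$. By convexity and translation invariance, restricting $M$ to $\Omega_4$ and using the weights $\phi_e$ does not increase $f_{3n}$.

Let $\phi$ be the median of the five functions $\phi_e$. Then $|\nabla\phi|\le CL$. In each cell keep three rows with $\phi_e\ge\phi$ at the center, and three columns with $\phi_e\le\phi$. Call the corresponding sampling maps $\mathcal S_+$ and $\mathcal S_-$. Replacing $\phi_e$ by $\phi$ only contracts these rows and columns, so $M'=\mathcal S_+G\mathcal S_-^T$ satisfies
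$$f_{3n}(M'_\phi)\le f_{3n}(M_\psi).$$

*Step 2: passing to the continuum.* Let $E=g*f$ with $f$ supported in $\Omega_5$. Caccioppoli's inequality near $\operatorname{supp}\phi$, combined with the cutoff identity (S2) elsewhere, gives
$$\|e^{\pm\phi}\nabla E\|_{L^2(\Omega_4)}\le CL\|e^{\pm\phi}E\|_{L^2(\Omega_4)}+C\|e^{\pm\phi}f\|.$$
In each cell, Poincaré's inequality bounds $\|E\|$ by its three independent samples plus $C\ell\|\nabla E\|$. Since $\ell L\to0$,
$$\|e^{\pm\phi}E\|_{L^2(\Omega_4)}\le C\|e^{\pm\phi}\mathcal S_\pm E\|+C\|e^{\pm\phi}f\|.\tag{S3}$$

Apply the upper sign to the fields $E=G\mathcal S_-^Tc$. Here $f=(k^2+\nabla\nabla)\mathcal S_-^Tc$, so $\|e^\phi f\|\le L^C\|e^\phi c\|$. By min–max, $(1_{\Omega_4}G\mathcal S_-^T)_\phi\preceq M'_\phi$.

Convolve on the left with $\beta$, restrict to $\Omega_3$, and transpose. Then apply the lower sign of Eq. (S3) to $E=G(\beta*p)$, with $p$ supported in $\Omega_3$. One more convolution and transposition give
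$$\tilde G^{\Omega_3}_\phi\preceq M'_\phi,\qquad\tilde G=\beta*G*\beta.$$

Put $L\varphi=\phi*\rho$. Using convexity and translation invariance again,
$$f_{3n}(\tilde G^{\Omega_2}_{L\varphi})\le f_{3n}(M_\psi)+Cn\ln L.\tag{S4}$$
The functions $\varphi$ are bounded in $C^\infty$ and supported in $|x|\le R+3r_0$. They equal $0$ near $K_s$ and $1$ near $K_r$.

*Step 3: counting polarizations.* We have
$$k^2(\beta*g*\beta)\otimes I_3=\tilde G-(\nabla\beta)*g*(\nabla\beta)^T.$$
The kernel $\beta*g*\beta-g$ is integrable and supported in $|x|\le\ell$, so it remains bounded as an operator after weighting. The last term above factors through one scalar copy of $g$, with outer factors of weighted norm at most $L^C$. Subadditivity gives
$$3f_n(g^{\Omega_2}_{L\varphi})\le f_{3n}(\tilde G^{\Omega_2}_{L\varphi})+f_{3n}(g^{\Omega_3}_{L\varphi})+Cn\ln L.$$
Apply Lemma 2 to both scalar terms. Equation (S4) and $\int|\nabla\varphi|^3\ge\mathrm{cap}-\delta$ finish the proof. ∎

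### S3. From weights to a scattering determinant

The following is a variant of the inequalities in [13,14].

**Lemma 4.** *Let $Y$ be a matrix on the ports with $|Y_{ij}|\le1/N$. There are $I\subset\mathcal B$, $J\subset\mathcal A$ and $Z\subset\mathcal Z$, with $|I|=|J|$, such that for every $n$,*
$$\ln|\det Y_{I\cup Z,J\cup Z}|+L|I|\ge\min_{\psi\in\Psi}f_n(Y_\psi)-3n\ln N-1.$$

*Proof.* A real polynomial is *stable* if it is zero, or has no zero with all variables in the open upper half-plane. We use the following facts [23].

- $\det\sum_ix_iA_i$ is stable when the $A_i$ are positive semidefinite.
- Products, derivatives and specializations at real values preserve stability.
- $c_0+c_1x+c_2y+c_3xy$ is stable exactly when $c_0c_3\le c_1c_2$.

With $t=N^{-3}$, consider the stable polynomial
$$\mathcal P=\det(\operatorname{diag}x+t^2Y\operatorname{diag}(y)Y^*)=\sum_{|I|=|J|}t^{2|I|}|\det Y_{I,J}|^2\prod_{i\notin I}x_i\prod_{j\in J}y_j.$$
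Set $x_i=y_i=1/z_i$, where $z_i=e^{2\psi_i}$, and multiply by $\prod z_i$. The result is $\det(1+t^2Y_\psi^*Y_\psi)$. Let $[z_i^-,z_i^+]$ be the allowed range of $z_i$.

We eliminate one port at a time. Write the current polynomial as $c_0+c_1x_i+c_2y_i+c_3x_iy_i$, with the remaining variables positive. Stability gives $2\sqrt{c_0c_3}\le c_1/N+Nc_2$. Choosing $z$ in its range nearest to $\sqrt{c_3/c_0}$, we obtain
$$\min_z\Big(c_0z+c_1+c_2+\frac{c_3}z\Big)\le z_i^-c_0+\Big(1+\frac1N\Big)c_1+(1+N)c_2+\frac{c_3}{z_i^+}.$$
The right side is stable in the remaining variables. Indeed, it is the coefficient of $x_iy_i$ in the product of the current polynomial with the stable polynomial
$$1/z_i^++(1+N)x_i+(1+1/N)y_i+z_i^-x_iy_i.$$
Induction therefore gives
$$\min_\psi\det(1+t^2Y_\psi^*Y_\psi)\le e\sum_{|I|=|J|}[t^2(1+N)]^{|I|}\,\mathcal W(I,J)^2,$$
where
$$\mathcal W(I,J)^2=|\det Y_{I,J}|^2\prod_{i\in I\setminus J}z_i^-\prod_{j\in J\setminus I}(z_j^+)^{-1}.$$
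Since $\sum_{|I|=|J|}[t^2(1+N)]^{|I|}\le2$, some $\ln\mathcal W(I,J)$ is at least the right side of the lemma.

It remains to put this minor in the stated form. Let $Z=I\cap J\cap\mathcal Z$. Call a row *stray* if it is outside $\mathcal B\cup Z$, and a column stray if it is outside $\mathcal A\cup Z$. Then
$$\ln\mathcal W=\ln|\det Y_{I,J}|+L\big(\#\{\text{rows in }\mathcal B\}-\#\{\text{stray columns}\}\big).$$
Expand the determinant along a stray row or column. Since $|Y_{ij}|\le1/N$, some cofactor is at least as large as the determinant in modulus.

Deleting a stray row together with any column does not decrease the bracket. Deleting a stray column gains one, and deleting the accompanying row loses at most one. Repeat until nothing is stray. ∎

### S4. Realization by a smooth isotropic medium

**Lemma 5.** *For each $m$ there is $C_m$ with the following property for large $L$. Let $I\subset\mathcal B$, $J\subset\mathcal A$ and $Z\subset\mathcal Z$ satisfy $|I|=|J|\ge1$ and $\mathcal D=|\det M_{I\cup Z,J\cup Z}|\ge e^{-LN}$. Then some complex $v\in C_c^\infty(\Omega_5)$ with $\|v\|_{C^m}\le1/L$ satisfies*
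$$|\det(\mathcal SG_{1+v}\mathcal S^T)_{I,J}|\ge L^{-C_m(|I|+|Z|)}\mathcal D.$$

*Proof.* Write $n=|I|+|Z|$.

*Step 1: point dipoles.* Let $\tau$ be a diagonal matrix of variables supported on $Z$. By Schur's formula, the coefficient of $\prod_{i\in Z}\tau_i$ in
$$\det(1-\tau M)\,\det[M(1-\tau M)^{-1}]_{I,J}$$
has modulus $\mathcal D$. The coefficients of the first factor are at most $L^{Cn}$. Hence, for some $Z'\subset Z$, the coefficient $c$ of $\prod_{i\in Z'}\tau_i$ in the second factor satisfies $|c|\ge L^{-Cn}\mathcal D$.

The number $c$ is a signed sum over systems of paths from $J$ to $I$ that together visit each site of $Z'$ once. Each step contributes a factor $G$, and the visit to site $i$ contributes the matrix $\alpha_i=e_ie_i^T$. This defines a multilinear function $c(\alpha)$ of symmetric matrices $\alpha_i$.

*Step 2: scalar profiles.* Let $G_0=\nabla\nabla(1/4\pi|x|)$. For a real smooth $\chi$ supported in the unit ball, put
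$$\alpha(\chi)=\int\chi\,G_0\chi=-(2\pi)^{-3}\int|\hat\chi|^2\frac{\xi\xi^T}{|\xi|^2}\,d\xi.$$
These matrices span all real symmetric matrices, because profiles oscillating rapidly along $e$ give a nonzero multiple of $ee^T$ in the limit. Fix six profiles that give a basis. By multilinearity we can choose $\chi_i$ among them so that $c_*=c((\alpha(\chi_i))_i)$ satisfies $|c_*|\ge L^{-Cn}\mathcal D$.

Consider
$$v(x)=\sum_{i\in Z'}\kappa_i\,\chi_i\big((x-x_i)/z\big),\qquad0<z\le r=\ell/100.$$
Let $D(\kappa,z)$ be the minor in the statement. In the Born series, rescale each scatterer to the unit ball.

The block between different sites has kernel $z^3G(x_i-x_j+z(y-y'))$, which is holomorphic for $|z|\le r$. The block within one site is the Green's operator at wavenumber $kz$. It is entire in $z$ as an operator on $L^2$, and equals $G_0$ at $z=0$. Thus $D$ is holomorphic and bounded by $L^{Cn}$ for $|z|\le r$ and $|\kappa_i|\le L^{-C}$.

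Let $H(z)$ be the coefficient of $\prod_{i\in Z'}\kappa_i^2$ in $D$. By Cauchy's estimate, $|H|\le L^{Cn}$. In each term of $H$, every site is visited twice. Two consecutive visits contribute $z^3\alpha(\chi_i)$ to leading order, whereas two separate visits contribute $O(z^6)$. Hence
$$H(z)=c_*z^l+O(z^{l+1}),\qquad l=3|Z'|.$$

*Step 3: choosing the parameters.* Let $H_t$ be the Taylor polynomial of $H$ of degree $t=\lceil L^{C_1}\rceil$. Its error on $[0,r/2]$ is at most $2^{-t}L^{Cn}$. Markov's inequality on this interval bounds the derivative of a polynomial of degree $t$ by $4t^2/r$ times its maximum. Therefore
$$|c_*|\le(4t^2/r)^l\max_{[0,r/2]}|H_t|\le2(4t^2/r)^l\max_{[r/8t^2,\,r/2]}|H_t|.$$
Since $\mathcal D\ge e^{-LN}$ and $n\le N\le L^C$, the Taylor error is negligible for a large fixed $C_1$. So some real $z\in[r/8t^2,r/2]$ has $|H(z)|\ge L^{-Cn}\mathcal D$.

Finally, choose $C_2=C_2(m)$ so large that $|\kappa_i|=L^{-C_2}$ lies in the region of holomorphy and ensures $\|v\|_{C^m}\le1/L$. Cauchy's estimate provides such a $\kappa$ with $|D(\kappa,z)|\ge L^{-2C_2n}|H(z)|$. ∎

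### S5. Proof of Theorem 2

The operator $(1+|x|^2)^{-1/2}G(1+|x|^2)^{-1/2}$ is bounded on $L^2$ [24]. Choose $\eta_0<1/12$ so that the Born series converges uniformly for complex $v$ with $\sup(1+|x|^2)|v|\le6\eta_0$. Write $F_v$ for the function $F$ in the medium $1+v$. For fixed $L$ it is continuous and plurisubharmonic in $v$, being locally a finite maximum of the functions $\ln\|\wedge^q(e^LT)\|$.

*One scale.* Fix $m\ge1$ and $\delta$. Apply Lemmas 3 and 4 with $Y=L^{-K}M$, where $K$ is a large constant. We obtain $I,J,Z$ with
$$\ln\mathcal D+L|I|-K(|I|+|Z|)\ln L\ge\frac{\mathrm{cap}-\delta}{6\pi}L^3-o(L^3).$$
The right side is positive, so $I\ne\emptyset$ and $\mathcal D\ge e^{-LN}$. Take $v$ from Lemma 5.

The bumps of the ports in $J$ lie in $V_s\cup O$, and those in $I$ lie in $V_r$. Also $\|\mathcal S\|\le L^C$. The constant $C_m$ does not depend on $K$, so for large $K$,
$$f_{|I|}\big(e^L1_{V_r}G_{1+v}1_{V_s\cup O}\big)\ge\frac{\mathrm{cap}-\delta}{6\pi}L^3-o(L^3)+2|I|.$$
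Split off the sources in $O$ by subadditivity. By the uniform form of Theorem 1, they contribute at most $(\delta/6\pi+o(1))L^3$. Thus, for every large $L$, some complex $v$ supported in $\Omega_5$ satisfies
$$\|v\|_{C^m}\le1/L,\qquad F_v(L)\ge(\mathrm{cap}/6\pi-\delta)L^3.\tag{S5}$$

*Real, generic media.* Let $\mathcal U_j$ be the set of real $v$ in the class of Theorem 2 such that $F_v(L)>(\mathrm{cap}/6\pi-1/j)L^3$ for some $L>j$. This set is open. We show that it is dense.

Take any $v_0$ in the class, and a Schwartz neighborhood of it involving derivatives up to order $m$. With $v$ from Eq. (S5), put
$$v^{[z]}=(1+z^2)v_0-z^2\operatorname{Re}v+z\operatorname{Im}v,\qquad|z|<2.$$
This function is real for real $z$, and equals $v$ at $z=i$. Fix a small $r>0$, independent of $\delta$, such that $v^{[z]}$ lies in the given neighborhood for $z\in[-r,r]$ and large $L$.

The function
$$\Xi(z)=L^{-3}F_{v^{[z]}}(L)-\mathrm{cap}/6\pi$$
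is subharmonic. It is at most $o(1)$ by the uniform form of Theorem 1, and $\Xi(i)\ge-\delta$. Let $\omega>0$ be the harmonic measure of $[-r,r]$ seen from $i$ in the slit disc. The two-constants theorem gives
$$\max_{[-r,r]}\Xi\ge-(\delta+o(1))/\omega.$$
Choosing $\delta<\omega/2j$ and $L$ large produces an element of $\mathcal U_j$ in the neighborhood.

By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set. Each of its elements gives equality in Eq. (3). ∎

## References

1. D. A. B. Miller, Adv. Opt. Photon. **11**, 679 (2019).
2. Z. Kuang, D. A. B. Miller and O. D. Miller, *Bounds on the coupling strengths of communication channels and their information capacities*, arXiv:2205.05150.
3. D. A. B. Miller, Z. Kuang and O. D. Miller, *Tunnelling escape of waves*, Nat. Photon. **19**, 284 (2025).
4. M. Gustafsson and Y. Brick, arXiv:2603.28749.
5. A. Amaolo et al., *Maximum Shannon capacity of photonic structures*, arXiv:2409.02089.
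6. P. Virally et al., *Indexed singular value bounds on scattering operators*, arXiv:2510.01128.
7. H. Widom, J. Approx. Theory **5**, 343 (1972).
8. O. F. Bandtlow and S. Nivoche, arXiv:1906.00918, and the work of V. Zakharyuta cited there.
9. M. Webb, *Low-rank approximation of analytic kernels*, arXiv:2509.14017.
10. M. Hitrik, J. Sjöstrand and M. Vogel, arXiv:2505.07292.
11. C. Loewner, J. Math. Mech. **8**, 411 (1959); J. Väisälä, *Lectures on n-Dimensional Quasiconformal Mappings* (Springer, 1971).
12. J. Sjöstrand, arXiv:0802.3584, building on work of M. Hager.
13. L. Gurvits, arXiv:math/0510452.
14. N. Anari and S. Oveis Gharan, arXiv:1702.02937.
15. L. Boutet de Monvel, Acta Math. **126**, 11 (1971).
16. M. Sh. Birman and M. Z. Solomyak, Vestnik Leningrad. Univ., no. 13, 13 (1977).
17. M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003).
18. N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).
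19. L. Hörmander, *Linear Partial Differential Operators* (Springer, 1963), Ch. VIII.
20. D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, Invent. Math. **178**, 119 (2009).
21. S. Yu. Rotfel'd, Topics Math. Phys. **3**, 73 (1969).
22. M. Zworski, *Semiclassical Analysis* (AMS, 2012).
23. D. G. Wagner, *Multivariate stable polynomials: theory and applications*, arXiv:0911.3569; P. Brändén, Adv. Math. **216**, 302 (2007).
24. S. Agmon, Ann. Scuola Norm. Sup. Pisa **2**, 151 (1975).
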